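# Public Goods under Packing Constraints: Priced like Portioning, Stable up to One Good

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the core for indivisible public goods with additive utilities and $K$ packing constraints. Fain, Munagala, and Shah (2018) showed that, if all capacities are $\omega(\log K/\delta^2)$, some outcome is in the core up to a factor $1+\delta$ and an additive term that grows with the instance. They asked whether a constant term suffices. We show that the additive term $1+\delta$ suffices and can be reached in polynomial time. No term below $1$ works for all instances, and the capacity requirement is optimal up to a constant factor. If every good uses at most $d$ resources, capacities of order $d/\delta^2$ suffice regardless of $K$.

Our proofs start from an observation made in approval-based apportionment: marginal gains in the proportional approval voting (PAV) score are Lindahl prices. For the core defined through endowments, a separate argument also gives an additive term that depends only on $\delta$.

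## 1 Introduction

Fain, Munagala, and Shah (2018) brought the core to the allocation of indivisible public goods. In their model, $n$ agents have additive utilities over goods, and we must select a feasible set of goods. A coalition $S$ objects if it can name another feasible set that its members prefer even after their utilities are scaled by $|S|/n$. Since objections cannot always be avoided, one asks for the $(\delta,\alpha)$-core, in which objecting agents must gain a factor $1+\delta$ plus $\alpha$ times the value of their favorite good.

Their most general setting is that of packing constraints, which describe participatory budgeting with several resources. If all $K$ capacities are $\omega(\log K/\delta^2)$, they achieve
$$\alpha=O\Big(\delta^{-4}\log\frac{\min(V,n,\text{width})\cdot\log^* V}{\delta}\Big),$$
where $V$ is the largest attainable utility and the width is the largest ratio of total demand to capacity. They leave a basic question open. *For constant $\delta$, can $\alpha$ be a constant?* They ask the same for the classical core, in which a coalition receives a share of each resource.

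We approach this question through a simpler setting. Gölz and Yaghoubizade (2026) show that, in approval-based apportionment, a committee is Lindahl priceable exactly if no additional seat would raise its PAV score by $n/k$ or more, where $k$ is the number of seats. Their prices charge a voter with utility $u$ about $1/(u+1)$ per approved seat. These are discrete versions of the prices $1/u$ that support maximum Nash welfare in portioning, where goods are divisible.

The "$+1$" in these prices is the constant additive term we are looking for. The obstacle is that apportionment has one resource with a known price, $n/k$ per seat. We have $K$ resources, and their prices must be found together with the outcome.

### 1.1 Our Results and Techniques

In Section 2, we answer the question for the core. Let $b$ be a lower bound on the capacities.

- If $b\ge 32\ln(2K)/\delta^2$, a $(\delta,1+\delta)$-core outcome exists and can be computed in polynomial time (Theorem 1). We subtract an exponential congestion penalty from the PAV score. At a local optimum, the slopes of the penalty are resource prices that almost clear the market. The theorem also gives a guarantee for every smaller $b$.
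- If every good uses at most $d$ resources, $b\ge 2000\,d/\delta^2$ suffices for any $K$ (Theorem 2). Here, congestion discounts utilities *inside* the PAV score, so that the price of a resource scales with the value of the goods that use it.
- The additive term cannot be a constant below $1$. If the constant $32$ is replaced by $1/12$, no constant additive term is possible (Theorem 3).

In Section 3, we turn to endowments. The outcomes above give a 2-approximation there (Proposition 1). By rounding a divisible outcome and then repairing it, we obtain the factor $1+\delta$ with $\alpha=9\ln(2/\delta)/\delta$ (Theorem 4). This last result is existential.

### 1.2 Related Work

The closest work is that of Fain et al. (2018). They use local search on a smoothed Nash welfare for matroid and matching constraints. For packing constraints, they show that optimizing a fixed objective of this kind fails, and they round fractional solutions instead.

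PAV is due to Thiele (1895). Its analysis by marginal gains goes back to Aziz et al. (2017, 2018). Brill et al. (2024) show that PAV is core stable in apportionment, and Gölz and Yaghoubizade (2026) identify the prices behind this result. Mavrov, Munagala, and Shen (2023) extend PAV to additive utilities by linear interpolation, whereas we use Euler's smooth interpolation. Baychkov (2026) studies PAV with a fixed penalty per seat.

For a single budget, Becker, Greger, and Peters (2026) prove that the core of approval-based committee elections is nonempty, and Skowron (2026) extends their axiom core+ to additive utilities. Jiang, Munagala, and Wang (2020) approximate the endowment-based core within a constant factor for arbitrary monotone preferences.

Exponential penalties are a standard tool for packing problems (Awerbuch, Azar, and Plotkin 1993; Plotkin, Shmoys, and Tardos 1995). Our contribution is to combine them with PAV prices so that a local optimum certifies stability.

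## 2 The Core

### 2.1 Preliminaries

An instance has agents $N=\{1,\dots,n\}$, a set $C$ of $m$ goods, utilities $u_{ij}\in[0,1]$, and $K\ge1$ constraints with coefficients $a_{kj}\in[0,1]$ and capacities $b_k\ge b>0$. The indices $i$, $j$, and $k$ range over agents, goods, and constraints, respectively. For $W\subseteq C$, set
$$u_i(W)=\sum_{j\in W}u_{ij},\qquad w_{kj}=\frac{a_{kj}}{b_k}\le\frac1b,\qquad L_k(W)=\sum_{j\in W}w_{kj}.$$
We call $L_k(W)$ the *load* of $k$. The set $W$ is *feasible*, or an *outcome*, if all loads are at most $1$. Goods that nobody values play no role, so we delete them.

Extend the harmonic numbers to real $x>-1$ by
$$H(x)=\sum_{r\ge1}\Big(\frac1r-\frac1{r+x}\Big),$$
and let $\mathrm{PAV}(W)=\sum_i H(u_i(W))$. Define
$$\Delta_W^+(j)=\sum_i\frac{u_{ij}}{u_i(W)+1},\qquad \Delta_W^-(j)=\sum_{i:\,u_i(W)>0}\frac{u_{ij}}{u_i(W)},$$
and extend both additively to sets of goods. Then $\Delta^-_W(W)\le n$, and $\Delta_W^+(j)\le\Delta_W^-(j)$ for $j\in W$.

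Fix an outcome $W$.

**$(\delta,\alpha)$-Core.** $W$ is in the $(\delta,\alpha)$-core if there are no nonempty $S\subseteq N$ and outcome $T$ such that $\frac{|S|}{n}u_i(T)\ge(1+\delta)u_i(W)+\alpha$ for all $i\in S$, with at least one inequality strict.

**$\rho$-Bounded PAV Improvement.** $W$ has this property if $\Delta_W^+(T)\le\rho n$ for every outcome $T$.

In apportionment, with $\rho=1$, the second property is the non-strict form of the axiom of Gölz and Yaghoubizade. It says that no outcome costs more than $\rho n$ in total at the personalized prices $u_{ij}/(u_i(W)+1)$.

**Lemma 1.** *For $\rho\ge1$, an outcome with $\rho$-bounded PAV improvement is in the $(\rho-1,\rho)$-core.*

*Proof.* If $S$ objects with $T$, then $u_i(T)/(u_i(W)+1)\ge\rho n/|S|$ for all $i\in S$, strictly for some $i$. Summing gives $\Delta_W^+(T)>\rho n$. ∎

The next lemma lets us use the marginal gains of approval voting for additive utilities.

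**Lemma 2.** *Let $u\ge0$ and $y\in[0,1]$. Then $H(u+y)-H(u)\ge y/(u+1)$. If $0<y\le u$, then $H(u)-H(u-y)\le y/u$.*

*Proof.* The function $H$ is concave and satisfies $H(x+1)-H(x)=1/(x+1)$. Compare $H$ with its chords over $[u,u+1]$ and $[u-1,u]$. ∎

Thus, adding $j\notin W$ raises the PAV score by at least $\Delta_W^+(j)$, and removing $j\in W$ lowers it by at most $\Delta_W^-(j)$.

Finally, $W$ is *$\varepsilon$-stable* for a function $\Psi$ if no addition or removal of one good, within the domain of $\Psi$, raises $\Psi$ by more than $\varepsilon$. A maximizer is $0$-stable. We carry $\varepsilon$ only for the algorithms, and write $n'=n+\varepsilon m$.

### 2.2 From Resource Prices to Stability

Maximizing the PAV score over outcomes does not work, however large the capacities are. The following example is in the spirit of the one that Fain et al. give for Nash welfare.

**Example 1.** There is one constraint with integer capacity $b$. All agents but one approve $b$ goods of size $1$. The last agent approves $n^2$ other goods of size $1/n^2$. Selecting any small good displaces a large one, which costs $(n-1)/b$ in PAV score and gains at most $H(n^2)$. For large $n$, PAV therefore gives the last agent nothing. Yet she alone can claim a scaled utility of $n^2/n=n$.

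The trouble is that a full constraint blocks additions that are worth far more than the space they need. We will instead let resources become expensive before they are full.

Given resource prices $\lambda_1,\dots,\lambda_K\ge0$, let $p_j=\sum_k\lambda_kw_{kj}$ be the price of good $j$, and let $p(T)=\sum_{j\in T}p_j$. For $\theta\ge1$ and $\gamma\ge0$, we call $\lambda$ a *$(\theta,\gamma)$-certificate* for $W$ if

1. $\Delta_W^+(j)\le\theta p_j+\varepsilon$ for all $j\notin W$;
2. $p_j\le\theta(\Delta_W^-(j)+\varepsilon)$ for all $j\in W$; and
3. $\sum_k\lambda_k(1-L_k(W))\le\gamma n'$.

In words, unselected goods are not worth much more than their price, selected goods are not worth much less, and unused capacity has little value. Condition 2 alone implies
$$Q:=p(W)=\sum_k\lambda_kL_k(W)\le\theta n'.\tag{1}$$

**Lemma 3.** *Let $\lambda$ be a $(\theta,\gamma)$-certificate for $W$, and set $\rho=\theta(\theta+\gamma)$. Then $\theta\sum_k\lambda_k\le\rho n'$, and $\Delta_W^+(T)\le\rho n'$ for every outcome $T$.*

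*Proof.* Let $\Lambda=\sum_k\lambda_k$. Condition 3 gives $\Lambda\le Q+\gamma n'$, so the first claim follows from (1).

A selected good may be worth much more than its price, and $T$ may contain it. We therefore track the surplus $s_j=\Delta_W^-(j)+\varepsilon-p_j/\theta\ge0$ of each $j\in W$. These surpluses sum to at most $n+\varepsilon|W|-Q/\theta$, and $\Delta_W^+(j)\le\Delta_W^-(j)\le\theta p_j+s_j$ for $j\in W$. Using condition 1 for $j\notin W$, and $p(T)\le\Lambda$, we get
$$\Delta_W^+(T)\le\theta\Lambda+n'-\frac Q\theta\le\theta\gamma n'+n'+\Big(\theta-\frac1\theta\Big)Q\le(\theta\gamma+\theta^2)\,n'.\qquad∎$$

### 2.3 Existence and Its Limits

**A constant additive term.** Our first theorem applies to all capacities.

**Theorem 1.** *Let $z=\sqrt{2\ln(2K)/b}$ and $\rho=(1+z)e^{z+z^2}$. Some outcome has $\rho$-bounded PAV improvement and is thus in the $(\rho-1,\rho)$-core.*

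*If $\delta\in(0,1]$ and $b\ge32\ln(2K)/\delta^2$, a $(\delta,1+\delta)$-core outcome can be computed in time polynomial in the input size and $1/\delta$.*

*Proof.* Set $\ell=\ln(2K)$, $\eta=\ell+\ell/z$, and $\theta=e^{\eta/b}$. Since $\ell/b=z^2/2$, we have $\theta^2=e^{z+z^2}$. On *all* subsets of $C$, feasible or not, define
$$\Psi(W)=\mathrm{PAV}(W)-\sum_kg(L_k(W)),\qquad g(L)=\frac{\theta n'}{\eta}\,e^{\eta(L-1)}.$$
Let $W$ be $\varepsilon$-stable for $\Psi$. Write $L_k=L_k(W)$ and set $\lambda_k=g'(L_k)=\theta n'e^{\eta(L_k-1)}$.

One good changes each load by at most $1/b$, and hence each slope $g'$ by a factor of at most $\theta$. Adding $j$ therefore raises the penalty by at most $\theta p_j$, and removing $j$ lowers it by at least $p_j/\theta$. By Lemma 2 and stability, conditions 1 and 2 hold.

It follows that $W$ is feasible: if $L_k>1$, then $\lambda_kL_k>\theta n'$, contradicting (1).

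For condition 3, we use that $-xe^x\le1/e$ for all real $x$. Taking $x=\eta(L_k-1)+\ln K$ and multiplying by $\theta n'/K$ gives
$$\eta\,\lambda_k(1-L_k)\le\lambda_k\ln K+\frac{\theta n'}{eK}.$$
Let $G=\sum_k\lambda_k(1-L_k)\ge0$, so that $\sum_k\lambda_k=Q+G$. Summing over $k$ and using (1) and $1/e<\ln2$, we obtain
$$(\eta-\ln K)\,G\le Q\ln K+\theta n'/e\le\theta n'\ell.$$
Since $\eta-\ln K\ge\ell/z$, we have $G\le\theta zn'$. Hence $\lambda$ is a $(\theta,\theta z)$-certificate, and Lemma 3 gives $\Delta_W^+(T)\le\theta^2(1+z)n'=\rho n'$ for all outcomes $T$. Taking $\varepsilon=0$ and applying Lemma 1 proves the first claim.

For the second claim, take $b=32\ell/\delta^2$, so that $z=\delta/4$ and $\ln\rho\le2z+z^2\le9\delta/16$. With $\varepsilon=\delta/(8m)$, we have $n'\le e^{\delta/8}n$, and thus
$$\rho n'\le e^{11\delta/16}\,n\le(1+\delta)\,n.\tag{2}$$
The last step holds by convexity because $e^{11/16}<2$. Local search finds an $\varepsilon$-stable set in polynomial time (Appendix B). ∎

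**Sparse constraints.** In many applications, there are many resources but each good uses few of them. An example is a statewide budget in which each county has its own constraint. The proof above gives every resource a positive price even when it is idle, and these prices add up as $K$ grows.

To remove $K$, we want the price of a resource to be proportional to the value of the selected goods that use it. Making the penalty depend on this value from the outside would destroy the potential function. We get the same effect by letting congestion reduce the agents' utilities.

**Theorem 2.** *Suppose that each good has a nonzero coefficient in at most $d\ge1$ constraints. If $\delta\in(0,1]$ and $b\ge2000\,d/\delta^2$, a $(\delta,1+\delta)$-core outcome can be computed in time polynomial in the input size and $1/\delta$.*

*Proof.* Take $b=2000\,d/\delta^2$, and set
$$t=\delta/20,\qquad\eta=tb,\qquad\sigma=t/19,\qquad g(L)=\frac5\eta\,e^{\eta(L-1)}.$$
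Then $5d/\eta=t$ and $5d/b=t^2$. On $[0,1]$, we have $g\le5/\eta$ and $g'\le5$. One good changes each slope $g'$ by a factor of at most $e^t$.

Let $C_k=\{j:a_{kj}>0\}$. For *feasible* $W$, define
$$\phi_j(W)=1-\sum_{k:\,j\in C_k}g(L_k(W)),\qquad v_i(W)=\sum_{j\in W}u_{ij}\,\phi_j(W),\qquad F(W)=\sum_iH(v_i(W)).$$
Each discount factor $\phi_j(W)$ lies in $[1-t,1]$, so $(1-t)u_i(W)\le v_i(W)\le u_i(W)$.

Set $\varepsilon=\delta/(8m)$, and let $W$ be $(\varepsilon/3)$-stable for $\Psi(W)=F(W)-\varepsilon|W|/3$. Then no removal raises $F$, and no feasible addition raises $F$ by more than $2\varepsilon/3$. Write $v_i=v_i(W)$ and $L_k=L_k(W)$, and define
$$\pi_j=\sum_iu_{ij}H'(v_i),\qquad P_k=\sum_{j\in W\cap C_k}\pi_j,\qquad\lambda_k=g'(L_k)\,P_k.$$
We show that $\lambda$ is a certificate. The formula $H'(x)=\sum_{r\ge1}(r+x)^{-2}$ gives, for $x\ge0$, $c\ge1$, and $0\le y\le\min\{1,x\}$,
$$xH'(x)\le1,\qquad H'(cx)\ge H'(x)/c^2,\qquad H'(x-y)\le4H'(x).\tag{3}$$

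Suppose that a good $j$ is removed or feasibly added. Let $c_i\ge0$ be the absolute change in $\sum_{j'\in W}u_{ij'}\phi_{j'}$ caused by the new loads, where the sum is over the original set $W$. Explicitly,
$$c_i=\sum_k\big|g(L_k\pm w_{kj})-g(L_k)\big|\;u_i(W\cap C_k).$$
At most $d$ terms are nonzero. Hence $c_i\le(5d/b)\,u_i(W)\le t^2v_i/(1-t)\le\sigma v_i$. By the definition of $\lambda$,
$$e^{-t}p_j\le\sum_ic_iH'(v_i)\le e^tp_j.\tag{4}$$

*Removals.* Removing $j\in W$ changes $v_i$ to $v_i+c_i-y_i$, where $y_i=u_{ij}\phi_j(W\setminus\{j\})\le u_{ij}$. By concavity and (3), the increase from $v_i$ to $v_i+c_i$ gains at least $c_iH'(v_i)/(1+\sigma)^2$.

We bound the loss from the subsequent decrease by $y_i$ in two ways, for agents with $u_{ij}>0$. By Lemma 2, it is at most $u_{ij}/v_i\le u_{ij}/((1-t)u_i(W))$. By (3), it is at most $4u_{ij}H'(v_i)$. Since the removal does not raise $F$, (4) yields
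$$p_j\le e^t(1+\sigma)^2\min\Big\{\frac{\Delta_W^-(j)}{1-t},\;4\pi_j\Big\}.\tag{5}$$

*Every addition is feasible.* Suppose that $L_k>1-1/b$ for some $k$. Then $P_k>0$, since every good is valued by someone. Summing (5) over $j\in W\cap C_k$ gives
$$5e^{-t}(1-1/b)\,P_k\le\lambda_kL_k\le\sum_{j\in W\cap C_k}p_j\le4e^t(1+\sigma)^2P_k.$$
This is impossible, because $5(1-1/b)>4.9$ and $4e^{2t}(1+\sigma)^2<4.5$. So all loads are at most $1-1/b$.

*Additions.* Adding $j\notin W$ changes $v_i$ to $v_i-c_i+y_i$, where now $(1-t)u_{ij}\le y_i\le1$. By (3), the decrease by $c_i$ loses at most $c_iH'(v_i)/(1-\sigma)^2$. By Lemma 2, the increase by $y_i$ gains at least $(1-t)u_{ij}/(u_i(W)+1)$. Using (4), we get
$$(1-t)\,\Delta_W^+(j)\le\frac{e^t}{(1-\sigma)^2}\,p_j+\frac{2\varepsilon}3.\tag{6}$$

Set $\theta=e^{2.2t}$. Since $t\le1/20$, we have $\theta\ge e^t/\big((1-t)(1-\sigma)^2\big)$. Thus (6) and (5) give conditions 1 and 2.

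*Unused capacity.* Each good lies in at most $d$ sets $C_k$, so (3) gives
$$\sum_kP_k\le d\sum_iu_i(W)H'(v_i)\le\frac{dn}{1-t}.$$
Moreover, $g'(L)(1-L)\le5/(e\eta)$ for all $L$. Therefore
$$\sum_k\lambda_k(1-L_k)\le\frac{tn}{e(1-t)}\le0.4\,tn.$$
So $\lambda$ is a $(\theta,0.4t)$-certificate, with $\rho=\theta(\theta+0.4t)\le e^{4.8t}\le e^{\delta/4}$. Inequality (2) holds again, and Lemmas 3 and 1 apply. Appendix B bounds the running time. ∎

**Limits.** Part (a) of the next theorem shows that the additive term is almost optimal. Parts (b) and (c) show that Theorem 1 has the right dependence on $K$ for large and for small capacities.

**Theorem 3.** *The following hold on instances with 0/1 utilities, 0/1 coefficients, and all capacities equal to an integer $b\ge1$.*

*(a) For every $b$, there is an instance with $K=1$ whose $(\delta,\alpha)$-core is empty for all $\delta\ge0$ and $\alpha<b/(b+1)$.*

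*(b) For every $\delta\in(0,1/8]$ and all sufficiently large even $b$, there is an instance with $b\ge\ln(2K)/(12\delta^2)$ whose $(\delta,\delta b)$-core is empty.*

*(c) For every $b$, there are instances with arbitrarily large $K$ whose $(\rho-1,\rho)$-core is empty for all $1\le\rho\le K^{1/(b+1)}/9$.*

For comparison with (c), Theorem 1 gives $\rho=K^{2/b+o(1)}$ for fixed $b$ and $K\to\infty$.

*Proof.* (a) Take $b+1$ agents who approve disjoint sets of $b$ goods, and allow at most $b$ goods in total. Some agent gets nothing, but she can claim $b/(b+1)$.

(b) Let $r=\lceil\delta b\rceil$. In Appendix B, we find a family $\mathcal Y$ of $b$-element subsets of $\{1,\dots,2b\}$ with two properties:

- $\ln(2|\mathcal Y|^2)\le12\delta^2b$;
- every set of $b-2r$ elements shares more than $b/2$ elements with some member of $\mathcal Y$.

Take two agents who approve disjoint copies $T_1$ and $T_2$ of $\{1,\dots,2b\}$. For every pair consisting of a member of $\mathcal Y$ in $T_1$ and a member of $\mathcal Y$ in $T_2$, allow at most $b$ goods from their union. Then $K=|\mathcal Y|^2$.

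Each $T_i$ is feasible, so each agent can claim $2b/2=b$. By the second property, no outcome gives both agents $b-2r$ or more. An agent with $u_i(W)<b-2r$ objects, because $(1+\delta)(b-2r)+\delta b\le b$.

(c) Take two agents who approve disjoint sets $T_1$ and $T_2$ of $M>b$ goods each. For every set of $b+1$ goods that meets both $T_1$ and $T_2$, allow at most $b$ of its goods. Each $T_i$ is feasible, and an outcome that meets both has at most $b$ goods. So some agent has utility at most $b/2$. She can claim $M/2$, and thus objects whenever $\rho<M/(b+2)$.

Finally, $K\le\binom{2M}{b+1}\le\big(\tfrac{2eM}{b+1}\big)^{b+1}$. This gives $M/(b+2)\ge K^{1/(b+1)}/(3e)>K^{1/(b+1)}/9$. ∎

## 3 The Core with Endowments

### 3.1 Preliminaries

In the classical core, utilities are not scaled. Instead, a coalition receives its share of every resource. For $\delta\in(0,1)$, say that $S$ *can afford* $T\subseteq C$ if
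$$L_k(T)\le(1-\delta)\,|S|/n\quad\text{for all }k.$$

**$(\delta,\alpha)$-Endowment Core.** An outcome $W$ is in the $(\delta,\alpha)$-endowment core if no nonempty $S$ can afford a set $T$ with $u_i(T)\ge(1+\delta)u_i(W)+\alpha$ for all $i\in S$.

For this notion, Fain et al. obtain a non-constant additive guarantee similar to the one quoted in the introduction. We extend $u_i$ and $L_k$ linearly to divisible outcomes $x\in[0,1]^C$.

### 3.2 Transferring Results from Simpler Settings

The outcomes of Section 2 already approximate this notion. The argument is that of disjoint objections, known from committee elections (Peters and Skowron 2020; Brill et al. 2024).

**Proposition 1.** *Let $W$ be computed by the algorithm of Theorem 1 or Theorem 2. If a nonempty coalition $S$ can afford $T$, then some $i\in S$ has $u_i(T)<2u_i(W)+1$.*

*Proof.* Affordability gives $p(T)\le(1-\delta)\frac{|S|}n\sum_k\lambda_k$. By condition 1, Lemma 3, and (2),
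$$\Delta_W^+(T\setminus W)\le(1-\delta)e^{11\delta/16}|S|+\frac\delta8\le e^{-5\delta/16}|S|+\frac\delta8\le\Big(1-\frac\delta4\Big)|S|+\frac\delta8<|S|.$$
Hence some $i\in S$ has $u_i(T\setminus W)<u_i(W)+1$. Adding $u_i(T\cap W)\le u_i(W)$ completes the proof. ∎

The factor $2$ arises because an objection may reuse selected goods. To avoid it, we start from the divisible setting and use randomized rounding (Raghavan and Thompson 1987), as Fain et al. do. We then grant every remaining objection. Granted objections use all resources in proportion to the size of the coalition, so we only need to bound the total size of these coalitions.

**Theorem 4.** *Let $\delta\in(0,1)$ and $b\ge48\ln(3K)/\delta^2$. Then the $(\delta,\alpha)$-endowment core is nonempty for $\alpha=9\ln(2/\delta)/\delta$.*

*Proof.* By Scarf's theorem (Appendix B), there is an $x\in[0,1]^C$ with all loads at most $1-\delta/2$ and the following property:

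> (∗) No nonempty $S$ has a $y\in[0,1]^C$ with $L_k(y)\le(1-\delta/2)|S|/n$ for all $k$ and $u_i(y)>u_i(x)$ for all $i\in S$.

Write $x_i^*=u_i(x)$. Say that agent $i$ is *behind* at $W$ if $(1+\delta)u_i(W)+\alpha\le x_i^*$.

*Rounding.* Let $W_0$ contain each good $j$ independently with probability $x_j$. By Bernstein's inequality,
$$\Pr[L_k(W_0)>1-\delta/4]\le\exp\Big(-\frac{\delta^2b_k}{32(1+\delta/12)}\Big)\le\frac1{3K}.$$

Next, let $\tau=\ln(1+\delta)$. Since all $u_{ij}\le1$, we have $\mathbb E[e^{-\tau u_i(W_0)}]\le\exp(-\delta x_i^*/(1+\delta))$. Markov's inequality, together with $\delta-\tau\ge\delta^2/4$ and $\tau\ge2\delta/3$, gives
$$\Pr[i\text{ is behind at }W_0]\le\exp\Big(-\frac{(\delta-\tau)x_i^*+\tau\alpha}{1+\delta}\Big)\le e^{-\delta^2x_i^*/8}\,e^{-\delta\alpha/3}.$$

Let $B$ be the sum of $x_i^*$ over the agents who are behind at $W_0$. We have $ve^{-\delta^2v/8}\le3/\delta^2$ for all $v\ge0$, and $e^{-\delta\alpha/3}=\delta^3/8$. Therefore $\mathbb E[B]\le3\delta n/8$, and $\Pr[B>3\delta n/4]\le1/2$. We can thus fix a set $W_0$ whose loads are at most $1-\delta/4$ and for which $B\le3\delta n/4$.

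*Repair.* Start with $W=W_0$. While some nonempty $S$ can afford a set $T$ with $u_i(T)\ge(1+\delta)u_i(W)+\alpha$ for all $i\in S$, replace $W$ by $W\cup T$. Each step adds a new good, so the process ends. It remains to show that the final set is feasible.

Consider one step, and let $S'$ consist of the members of $S$ who are not behind. Each of them has $u_i(T)>x_i^*$. If $S'$ is nonempty, then (∗) implies that, for some $k$,
$$(1-\delta/2)\,|S'|/n<L_k(T)\le(1-\delta)\,|S|/n.$$
Hence $|S'|\le(1-\delta/2)|S|$. At least a $\delta/2$ fraction of every objecting coalition is therefore behind.

Utilities never decrease, so an agent who is behind was already behind at $W_0$. Each step in which she takes part raises her utility by at least $\alpha$. She can thus take part while behind at most $x_i^*/\alpha$ times. Summing over all steps and using $\alpha>6/\delta$,
$$\sum_{\text{steps}}|S|\le\frac2\delta\cdot\frac B\alpha\le\frac{3n}{2\alpha}\le\frac{\delta n}4.$$
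Each step raises each load by at most $|S|/n$. All final loads are therefore at most $1$. ∎

## 4 Conclusion

We showed that a constant additive term suffices for the approximate core under packing constraints, both with scaled utilities and with endowments. For scaled utilities, the term is essentially the same "$+1$" that appears in the PAV prices of apportionment, and the required capacity is determined up to a constant factor as a function of $K$ and $\delta$.

Two gaps remain. For sparse constraints, Theorem 2 needs capacities linear in $d$, whereas Theorem 3 only forces capacities logarithmic in $d$. For endowments, we do not know whether the additive term must grow as $\delta\to0$, or whether an outcome as in Theorem 4 can be found efficiently.

## Appendix

### A Use of AI Tools

This paper, including its proofs, was produced by an AI system. The proofs have not been formally verified.

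### B Omitted Proofs

**Local search.** Suppose that we want an $\varepsilon_0$-stable set for $\Psi$, where $\varepsilon_0=\varepsilon$ in Theorem 1 and $\varepsilon_0=\varepsilon/3$ in Theorem 2. Start from $\emptyset$, and evaluate $\Psi$ with error at most $\varepsilon_0/8$. Make any addition or removal whose estimated gain exceeds $3\varepsilon_0/4$. Every move then gains more than $\varepsilon_0/2$, and the final set is $\varepsilon_0$-stable.

In both theorems, $\Psi\le nH(m)\le nm$. In Theorem 2, $\Psi(\emptyset)=0$. In Theorem 1, we have $\Psi(\emptyset)=-K\theta n'e^{-\eta}/\eta\ge-n$, because $Ke^{-\eta}\le1/2$, $\theta<2$, and $\eta>3$. Hence there are $O(nm/\varepsilon_0)=O(nm^2/\delta)$ moves.

Each evaluation takes polynomial time. Truncating the series for $H(x)$ after $R$ terms causes an error of at most $x/R\le m/R$. In Theorem 1, the total penalty is at most $n(m+1)$ at every visited set, and at most $\theta$ times that at its neighbors. In Theorem 2, all penalties are at most $1$. Logarithmically many bits of precision therefore suffice. ∎

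**The family in Theorem 3(b).** Let $r=\lceil\delta b\rceil$ and $w=b-2r$. Fix a set $Z\subseteq\{1,\dots,2b\}$ of size $w$, and let $Y$ be a uniformly random $b$-element subset of $\{1,\dots,2b\}$. For large $b$,
$$q:=\Pr\big[|Y\cap Z|=b/2+1\big]=\binom{w}{w/2+(r+1)}\binom{2b-w}{(2b-w)/2-(r+1)}\Big/\binom{2b}{b}.$$

Let $h$ be the binary entropy function. The standard bounds $\binom Ms\ge2^{Mh(s/M)}/(M+1)$ and $h(1/2+x)\ge1-4x^2$ give
$$\binom M{M/2\pm D}\ge\frac{2^{M-4D^2/M}}{M+1}.$$
Using this twice, together with $\binom{2b}b\le4^b$, we obtain
$$\log_2\frac1q\le\frac{8b\,(r+1)^2}{b^2-4r^2}+2\log_2(b+1)\le\frac{128}{15}\,\delta^2b+O(\log b).$$
Here $\delta\le1/8$ is fixed and $b\to\infty$.

Draw $\lceil2b/q\rceil$ independent copies of $Y$. A fixed $Z$ shares at most $b/2$ elements with each of them with probability at most $e^{-2b}$. There are at most $4^b<e^{2b}$ sets $Z$, so some draw $\mathcal Y$ works for all of them. For large $b$,
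$$\ln(2|\mathcal Y|^2)\le\tfrac{256}{15}\ln2\cdot\delta^2b+O(\log b)\le12\,\delta^2b.\qquad∎$$

**The divisible outcome in Theorem 4.** Scarf (1967) considers sets $\mathcal V(S)\subseteq\mathbb R^N$, one for each nonempty coalition $S$. Each set is nonempty, closed, and downward closed. It constrains only the coordinates in $S$ and is bounded above in these coordinates.

Call weights $\mu_S\ge0$ *balanced* if $\sum_{S\ni i}\mu_S=1$ for all $i$. Suppose that, for all balanced weights, every vector in $\bigcap_{S:\mu_S>0}\mathcal V(S)$ lies in $\mathcal V(N)$. Scarf's theorem then gives a vector $v\in\mathcal V(N)$ such that no $\mathcal V(S)$ contains a vector exceeding $v$ in all coordinates of $S$.

Let $\mathcal V(S)$ consist of the vectors $v$ for which some $y\in[0,1]^C$ has $L_k(y)\le(1-\delta/2)|S|/n$ for all $k$ and $u_i(y)\ge v_i$ for all $i\in S$. These sets have the properties listed above.

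Given balanced weights and a vector $v$ in the intersection, with witnesses $y^S$, set $y_j=\min\{1,\sum_S\mu_Sy^S_j\}$. Since $\sum_S\mu_S|S|=n$, all loads of $y$ are at most $1-\delta/2$. For each $i$, the convex combination $\sum_{S\ni i}\mu_Sy^S$ is coordinatewise at most $y$, so $u_i(y)\ge v_i$. Thus $v\in\mathcal V(N)$, and Scarf's theorem applies. A witness $x$ for the resulting vector satisfies (∗). ∎
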